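\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remarks}{Remarks}
\title[Sharp bifurcation from the annulus]{Sharp bifurcation from the annulus for the generalized surface quasi-geostrophic equations}
\author{Claude}
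\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the angular velocities at which V-states of the generalized SQG equations bifurcate from an annulus, for every $\alpha\in]0,2[$ and every inner radius $b\in]0,1[$. Two $m$-fold branches, $m\geq2$, emerge exactly when $b$ is below a threshold $b_m$. They point towards each other, form a closed loop when $b$ is close to $b_m$, and disappear at $b=b_m$. In addition, every annulus is the limit of a curve of V-states without any rotational symmetry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the generalized surface quasi-geostrophic (gSQG) equations
\[
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=-\nabla^\perp(-\Delta)^{-1+\frac\alpha2}\theta,\qquad \alpha\in]0,2[,
\]
in the plane, which we identify with $\mathbb C$. The family was introduced in \cite{CFMR}. It contains the SQG equation ($\alpha=1$) and reduces to the Euler equations as $\alpha\to0$. The stream function of a patch $\theta=\chi_D$ is the continuous function
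\[
\psi_D\triangleq K*\chi_D,\qquad K(z)\triangleq\kappa|z|^{-\alpha},\qquad \kappa\triangleq\frac{C_\alpha}{2\pi},\qquad C_\alpha\triangleq\frac{\Gamma(\alpha/2)}{2^{1-\alpha}\Gamma(1-\alpha/2)}.
\]
The patch is a \emph{V-state}, rotating about the origin with angular velocity $\Omega$, if
\begin{equation}\label{vstate}
2\psi_D(z)+\Omega|z|^2\quad\text{is constant on each component of }\partial D.
\end{equation}

Simply connected V-states near the disc were constructed by Burbea \cite{Bur} for the Euler equations, by Hassainia and Hmidi \cite{HH} for $\alpha<1$, and by Castro, C\'ordoba and G\'omez-Serrano \cite{CCG} for $\alpha\in[1,2[$. Near the annulus $\mathbb A_b=\{b<|z|<1\}$ there are two interfaces, and each frequency $m$ gives a quadratic equation for $\Omega$. For the Euler equations, de la Hoz, Hmidi, Mateu and Verdera \cite{DHMV} obtained two $m$-fold branches when its discriminant is positive. The case of a double root was studied by Hmidi and Mateu \cite{HM} and by Wang, Xu and Zhou \cite{WXZ}, and Hmidi and Renault \cite{HR} proved that the two branches form a loop when the roots are close.

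Less is known for $\alpha>0$. De la Hoz, Hassainia and Hmidi \cite{DHH} constructed the two branches for $\alpha<1$ and $m$ larger than an integer depending on $(\alpha,b)$, under a condition which they point out is only known to be sufficient. Renault \cite{Ren} treated $\alpha=1$. Hmidi, Xue and Xue \cite{HXX} extended the construction, for large $m$, to a class of completely monotone kernels which includes the range $\alpha<1$. For all $\alpha\in]0,2[$, G\'omez-Serrano \cite{GS} found stationary patches near particular annuli, using $b$ as the parameter. A recent account is given in \cite{BGR}. To our knowledge, the bifurcation in $\Omega$ for $\alpha>1$, the necessity of the condition of \cite{DHH}, the double roots, the loops observed numerically in \cite{DHH}, and the frequency $m=1$ have all remained open. We settle these questions here.

To state the result, set
\[
\Lambda_n(b)\triangleq\frac\kappa b\int_{-\pi}^{\pi}\frac{\cos n\sigma}{|1-be^{i\sigma}|^\alpha}\,d\sigma,\qquad
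\Theta_n\triangleq\kappa\int_{-\pi}^{\pi}\frac{\cos\sigma-\cos n\sigma}{|1-e^{i\sigma}|^\alpha}\,d\sigma .
\]
These numbers are finite for all $\alpha<2$ and agree with those of \cite{DHH} for $\alpha<1$. Put
\begin{gather*}
G_m\triangleq(1+b^{-\alpha})\Theta_m-(1+b^2)\Lambda_1(b),\qquad \Delta_m\triangleq G_m^2-4b^2\Lambda_m^2(b),\\
\Omega_1\triangleq(1-b^2)\Lambda_1(b),\qquad
\overline\Omega_m\triangleq\tfrac12\big(\Omega_1+(1-b^{-\alpha})\Theta_m\big),\qquad
\Omega_m^\pm\triangleq\overline\Omega_m\pm\tfrac12\sqrt{\Delta_m}.
\end{gather*}
When $\alpha<1$, the $\Omega_m^\pm$ converge as $m\to\infty$ to
\[
\Omega_\infty^+\triangleq\Lambda_1(1)-b^2\Lambda_1(b),\qquad \Omega_\infty^-\triangleq\Lambda_1(b)-b^{-\alpha}\Lambda_1(1).
\]
We consider the domains
\[
D=\big\{re^{i\eta}\,;\ b^2+h_2(\eta)<r^2<1+h_1(\eta)\big\},
\]
where $h=(h_1,h_2)$ is a small pair of Lipschitz $2\pi$-periodic functions with zero mean. Thus the two boundary curves enclose the areas $\pi$ and $\pi b^2$. Let $\cV_b$ be the set of $(\Omega,h)$ such that $D$ satisfies \eqref{vstate} and has its center of mass at the origin. The last condition is automatic when $\Omega\neq0$, and it removes the translations when $\Omega=0$. We call $\Omega_0$ a \emph{bifurcation value} if $(\Omega_0,0)$ is a limit in $\RR\times\Lip$ of points of $\cV_b$ with $h\neq0$.

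\begin{theorem}\label{main}
Let $\alpha\in]0,2[$. For each $m\geq2$ the equation $G_m=2b\Lambda_m(b)$ has a unique root $b_m\in]0,1[$. The sequence $(b_m)$ increases to $1$, and $\Delta_m$ has the sign of $b_m-b$. For every $b\in]0,1[$ the following holds.
\begin{enumerate}
\item The bifurcation values are exactly $\Omega_1$, the numbers $\Omega_m^\pm$ with $m\geq2$ and $b<b_m$, and, if $\alpha<1$, their limits $\Omega_\infty^\pm$.

\item Let $m\geq2$ and $b<b_m$. From each $\Omega_m^\pm$ bifurcates an analytic curve $\eps\mapsto(\Omega(\eps),h(\eps))$ of V-states whose rotation group has order exactly $m$, with $h'(0)\neq0$ and
\[
\Omega(\eps)=\Omega_m^\pm\mp\gamma_m^\pm\eps^2+O(\eps^4),\qquad \gamma_m^\pm>0.
\]
Up to rotations, it contains all the non annular elements of $\cV_b$ near $(\Omega_m^\pm,0)$. At a point where $\Omega_m^+=\Omega_1$, this uniqueness holds among patches having a non trivial rotational symmetry.

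\item From $\Omega_1$ bifurcates an analytic curve of V-states that are invariant under no non trivial rotation.

\item For each $m\geq2$ there is a neighborhood $U$ of $(\overline\Omega_m|_{b=b_m},0)$ in $\RR\times\Lip$ with the following property for $b$ close to $b_m$. If $b\geq b_m$, then $\cV_b\cap U$ contains only the annulus. If $b<b_m$, the two curves of $(2)$ are parts of one closed analytic curve. Up to rotations, $\cV_b\cap U$ then contains exactly one non annular V-state for each $\Omega\in]\Omega_m^-,\Omega_m^+[$, and none for any other $\Omega$.
\end{enumerate}
All the V-states in $(2)$--$(4)$ have real analytic boundaries.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item In particular, away from $\Omega_\infty^\pm$, V-states with symmetry of order exactly $m\geq1$ bifurcate from $\mathbb A_b$ if and only if $b<b_m$, where $b_1\triangleq1$. For $\alpha\leq1$, the existence of the curves in $(2)$ is due to \cite{DHH,Ren}.

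\item Part $(3)$ is specific to $\alpha>0$. For the Euler equations $\Omega_1=\frac{1-b^2}2=\Omega_\infty^+$, and the linearized operator is not Fredholm there. One-fold Euler V-states are known in a disc \cite{DHHM}, where the wall breaks the translation invariance.

\item We fix the enclosed areas, which are conserved by the flow, whereas \cite{DHH,HM,HR} fix the conformal radii. This does not affect the numbers $\Omega_m^\pm$. It may matter at $b=b_m$, because it changes $\Delta_m$ by $O(\eps^2)$.

\item The theorem is local. We do not continue the branches far from the annulus, and we do not describe all the solutions near the accumulation points $\Omega_\infty^\pm$.
\end{enumerate}
\end{remarks}

Let us outline the proof. We use the classical characterization of V-states as critical points of a combination of the energy and the angular momentum (see for instance \cite{Wan}), with the squared radii as unknowns, as in \cite{HXX}. As in \cite{HM,HR}, a Lyapunov--Schmidt reduction leaves a scalar equation, and the difficulty is the sign of its first nonlinear coefficient. We do not compute this coefficient. We show that it is the maximum of a concave function, and we find a test deformation for which all the contributions are nonnegative. For part $(3)$, the obstacle is that $\Omega_1$ coincides with some $\Omega_m^+$ for infinitely many $b$. The kernel is then two-dimensional, and a second sign is needed. It comes from comparing the frequencies $m-1$ and $m+1$.

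Section \ref{S2} gives the variational form of the boundary equations, and Section \ref{S3} collects the properties of the kernel. The regularity of the functional is proved in Section \ref{S4}, and the spectrum is studied in Section \ref{S5}. Sections \ref{S6} and \ref{S7} treat $m\geq2$ and $m=1$, respectively.

\medskip
\noindent{\bf Notation.} We write $s\triangleq\alpha/2$, $\Lambda_1=\Lambda_1(b)$, $\rho\triangleq|1-e^{i\sigma}|$ and $d\mu\triangleq\kappa\rho^{-\alpha}d\sigma$. Integrals in $\sigma$ are over $]-\pi,\pi[$, and $\fint$ is the mean value in $\eta$. The unit disc is $\DD$. For $n\geq0$ we set
\[
T_n\triangleq\int(1-\cos n\sigma)\,d\mu,\qquad \tau_n\triangleq T_{n+1}-T_n,\qquad\text{so that}\qquad\Theta_n=T_n-T_1 .
\]

\section{Boundary equations}\label{S2}

For a positive periodic function $x$, let $D(x)\triangleq\{re^{i\eta};\,r^2<x(\eta)\}$. Put $x_1=1+h_1$, $x_2=b^2+h_2$, $D_j=D(x_j)$ and $D=D_1\setminus\overline{D_2}$. We introduce the functional
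\begin{equation}\label{W}
W\triangleq\frac1\pi\int_D\psi_D+\frac\Omega\pi\int_D|z|^2=\cS(x_1)+\cS(x_2)-\frac2\pi\int_{D_2}\psi_{D_1}+\frac\Omega2\fint(x_1^2-x_2^2),
\end{equation}
where $\cS(x)\triangleq\frac1\pi\int_{D(x)}\psi_{D(x)}$. The area element is $\frac12dx\,d\eta$. Hence the derivative of $W$ in a direction $g$ with zero mean is $\fint F\cdot g$, where $F_j=F_j(\Omega,b,h)$ is the function
\[
\eta\mapsto(-1)^{j-1}\big(2\psi_D+\Omega|z|^2\big)\big(\sqrt{x_j(\eta)}\,e^{i\eta}\big)
\]
minus its mean. So \eqref{vstate} is the equation $F=0$. The first term in \eqref{W} is invariant under translations, and therefore $F=0$ implies $\Omega\int_Dz=0$.

We first rewrite $\cS$. Let $\cK(y,y',\sigma)\triangleq K(\sqrt y-\sqrt{y'}e^{i\sigma})$, and let $E(x)$ be the value of $\cS$ at a constant $x$. The divergence theorem gives $\psi_\DD(1)=T_1/(2-\alpha)$. By scaling,
\[
E'(x)=2\psi_{\sqrt x\,\DD}(\sqrt x)=\frac{T_1x^{1-s}}{1-s},\qquad E''(x)=T_1x^{-s}.
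\]
For a small Lipschitz function $f$, define
\[
p\triangleq\tfrac12\big(f(\eta+\sigma)+f(\eta)\big),\qquad d\triangleq\tfrac12\big(f(\eta+\sigma)-f(\eta)\big),\qquad q\triangleq d/\rho .
\]
If $y=1+p+td$ and $y'=1+p+t'd$ with $t,t'\in[-1,1]$, then
\[
\cK(y,y',\sigma)=\kappa\rho^{-\alpha}\Psi,\qquad \Psi\triangleq\Big(\sqrt{yy'}+\frac{(t-t')^2q^2}{(\sqrt y+\sqrt{y'})^2}\Big)^{-s}.
\]
Since $d=\rho q$, the function $\Psi$ is holomorphic and bounded for $(p,q)$ in a fixed bidisc, uniformly in $t,t',\sigma$. Now
\[
\cS(x)=\frac12\fint\!\int\!\int_0^{x(\eta)}\!\!\int_0^{x(\eta+\sigma)}\cK\,dy'\,dy\,d\sigma ,
\]
and by the symmetry of $\cK$ in $(y,y')$ we have $2\int_0^x\int_0^{x'}=\iint_{[0,x]^2}+\iint_{[0,x']^2}-\iint_{[x,x']^2}$. This gives
\begin{equation}\label{self}
\cS(1+f)=\fint E(1+f)-\fint\!\int d^2\,\Phi\,d\mu,\qquad \Phi\triangleq\frac14\int_{-1}^1\!\int_{-1}^1\Psi\,dt\,dt'.
\end{equation}
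Comparing $D(1+f)$ with the disc through the boundary point, we also get
\begin{equation}\label{selfgrad}
2\psi_{D(1+f)}\big(\sqrt{1+f(\eta)}\,e^{i\eta}\big)=E'(1+f(\eta))+\int d\,\Big(\int_{-1}^1\Psi|_{t=-1}\,dt'\Big)d\mu .
\end{equation}
Taylor's formula yields
\begin{equation}\label{Phi}
\Phi=1-sp+\frac{s(s+1)}2p^2+\frac{s(s+2)}{12}d^2-\frac s6q^2+O(|p|^3+|q|^3).
\end{equation}
The inner boundary is reduced to these formulae by $\cS(b^2x)=b^{4-\alpha}\cS(x)$.

For the interaction, let $u$ and $v$ be such that $u'(x)=2\psi_{b\DD}(\sqrt x)$ for $x>b^2$ and $v'(x)=2\psi_\DD(\sqrt x)$ for $x<1$. Then
\begin{equation}\label{inter}
\begin{gathered}
\frac2\pi\int_{D_2}\psi_{D_1}=\text{const}+\fint\big(u(x_1)+v(x_2)\big)+\cM,\\
\cM\triangleq\fint\!\int\!\int_1^{x_1(\eta)}\!\!\int_{b^2}^{x_2(\eta+\sigma)}\cK\,dy'\,dy\,d\sigma .
\end{gathered}
\end{equation}

\section{Tools}\label{S3}

\subsection{Fourier coefficients of the kernel}
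Let $\beta_j\triangleq s(s+1)\cdots(s+j-1)/j!$, which is a positive decreasing sequence. Multiplying the binomial series of $(1-te^{\pm i\sigma})^{-s}$, we obtain for $x'<x$
\begin{equation}\label{series}
k_n(x,x')\triangleq\int\cK(x,x',\sigma)\cos n\sigma\,d\sigma=C_\alpha\sum_{j\geq0}\beta_j\beta_{j+n}\,x^{-s-j-\frac n2}(x')^{j+\frac n2}.
\end{equation}
In particular $k_n\triangleq k_n(1,b^2)=b\Lambda_n(b)$ decreases strictly to $0$ as $n\to\infty$. Moreover $\Lambda_1(b)$ is strictly increasing in $b$, and $\Lambda_1(b)>sC_\alpha$. By the divergence theorem, $\partial_r\psi_{R\DD}=-R\int\cK(r^2,R^2,\sigma)\cos\sigma\,d\sigma$ for $r\neq R$. Hence
\[
-xu''(x)=C_\alpha\sum_{j\ge0}\beta_j\beta_{j+1}b^{2j+2}x^{-s-j},\qquad -xv''(x)=C_\alpha\sum_{j\ge0}\beta_j\beta_{j+1}x^{j+1},
\]
and consequently
\begin{equation}\label{uv}
u''(1)=-b^2\Lambda_1,\qquad v''(b^2)=-\Lambda_1,\qquad (xu'')''<0,\qquad (xv'')''<0 .
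\end{equation}

\begin{lemma}\label{kernel}
Let $\tilde k_n\triangleq b^sk_n$.
\begin{enumerate}
\item For $n\geq1$,
\begin{gather}
n(b+b^{-1})k_n=(n+1-s)k_{n+1}+(n-1+s)k_{n-1},\label{rec}\\
(n+1-s)\tau_n=(n-1+s)\tau_{n-1}.\label{rectau}
\end{gather}
In particular, $(\tau_n)$ is positive and strictly decreasing, and $\tau_n$ is of order $n^{\alpha-2}$.
\item For $n\geq0$, the functions $\tilde k_n$ and $\tilde k_n-\tilde k_{n+1}$ are positive and strictly increasing in $b$, and $\tilde k_n-\tilde k_{n+1}\to\tau_n$ as $b\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\delta=b+b^{-1}-2$ we have $\tilde k_n=\kappa\int(\delta+\rho^2)^{-s}\cos n\sigma\,d\sigma$. Expanding the identity $\int\partial_\sigma\big[(\delta+\rho^2)^{1-s}\sin n\sigma\big]d\sigma=0$ gives \eqref{rec} for $\delta>0$ and \eqref{rectau} for $\delta=0$. Next,
\[
\tilde k_n=\frac{C_\alpha}{\Gamma(s)}\int_0^\infty t^{s-1}e^{-(\delta+2)t}I_n(2t)\,dt,
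\]
and the modified Bessel functions satisfy $I_n>I_{n+1}>0$ on $]0,\infty[$. This proves the positivity and the monotonicity in (2). The limit follows by dominated convergence, because $\cos n\sigma-\cos(n+1)\sigma=O(\sigma^2)$.
\end{proof}

\subsection{Functional spaces}
Let $\omega_n\triangleq1+T_{|n|}$. By Lemma \ref{kernel}, for large $n$ this weight is of order $1$, $\log n$ or $n^{\alpha-1}$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Splitting the integral at $|\sigma|=1/|n|$ shows that
\begin{equation}\label{weight}
\int|\sin(n\sigma/2)|\,d\mu\leq C\omega_n .
\end{equation}
We use the following norms, for functions and for pairs of functions:
\begin{align*}
\|f\|_0&\triangleq\sum e^{|n|}|\hat f(n)|,&\|f\|_\cY&\triangleq\sum(1+|n|)e^{|n|}|\hat f(n)|,\\
\|f\|_\cH^2&\triangleq\sum\omega_n|\hat f(n)|^2,&\|f\|_\cX&\triangleq\sum\omega_n(1+|n|)e^{|n|}|\hat f(n)| .
\end{align*}
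The elements of $\cX$ are real analytic, and $\cX\subset\cY\subset\Lip\subset\cH$. The norm $\|\cdot\|_0$ is submultiplicative and
\begin{equation}\label{tame}
\|fg\|_\cY\leq\|f\|_\cY\|g\|_0+\|f\|_0\|g\|_\cY .
\end{equation}
We denote by $\cX_m$ and $\cY_m$ the subspaces of real, even, $\frac{2\pi}m$-periodic pairs with zero mean.

\section{Regularity of the nonlinear functional}\label{S4}

\begin{proposition}\label{reg}
Let $\Omega_0\in\RR$ and $b_0\in]0,1[$.
\begin{enumerate}
\item Near $(\Omega_0,b_0,0)$ in $\RR^2\times\cX$, the maps $W$ and $F$ are analytic, with values in $\RR$ and $\cY$. Moreover $F$ sends $\cX_m$ into $\cY_m$.
\item If $|\Omega-\Omega_0|+|b-b_0|+\|h\|_\Lip\leq r$ with $r$ small, then for all Lipschitz pairs $g,g'$,
\[
\big|\partial_h^2W(\Omega,b,h)[g,g']-\partial_h^2W(\Omega_0,b_0,0)[g,g']\big|\leq Cr\|g\|_\cH\|g'\|_\cH .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
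We regard $b^2-b_0^2$ as the mean of the perturbation of $x_2=b_0^2$, and use the formulae of Section \ref{S2} with $b_0$ in place of $b$.

{\bf(1)} The interaction terms of $F$ are integrals in $\sigma$ of uniformly holomorphic functions of $x_j(\eta)$ and $x_j(\eta+\sigma)$. They are analytic because $\cY$ is a Banach algebra on which translations are isometric. The same applies to $E'(1+f)$.

The last term of \eqref{selfgrad} is $\sum_{i,j}\int c_{ij}(\sigma)\,d\,p^iq^j\,d\mu$, with $|c_{ij}|\leq C^{1+i+j}$. We have $\|p\|_\cY\leq\|f\|_\cY$, and also $\|q\|_0\leq\|f\|_\cY$ since $|e^{in\sigma}-1|\leq|n|\rho$. Furthermore $\|d\|_0\|q\|_\cY=\|q\|_0\|d\|_\cY$. Thus \eqref{tame} gives
\[
\|d\,p^iq^j\|_\cY\leq(1+i+j)\|d\|_\cY\|f\|_\cY^{i+j}.
\]
By \eqref{weight}, $\int\|d\|_\cY\,d\mu\leq C\|f\|_\cX$. So the series converges normally on a ball of the complexification of $\cX$, and $F$ is analytic. Then so is $W$. The last assertion follows from the invariance under rotations and reflections.

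{\bf(2)} Only the last term of \eqref{self} needs an argument. It equals $\fint\int(q^2\Phi)\,\rho^2d\mu$, and the measure $\rho^2d\mu$ is finite. We have $|p|+|q|\leq Cr$, so the Hessian of $q^2\Phi$ in $(p,q)$ differs from its value at the origin by $O(r)$, uniformly in $\sigma$. It remains to note that, by Parseval's identity, the functions $p$ and $q$ associated with $g$ satisfy $\fint\int(p^2+q^2)\rho^2d\mu\leq C\|g\|_\cH^2$.
\end{proof}

\section{Spectral study}\label{S5}

\subsection{Linearized operator}
Let $W_k$ be the part of $W$ which is homogeneous of degree $k$ in $h$. By \eqref{self}, the quadratic part of $\cS(1+f)$ at $f=\cos n\eta$ is $\frac14(T_1-T_n)=-\frac14\Theta_n$. Together with \eqref{inter} and \eqref{uv}, this gives $W_2(y\cos n\eta)=\frac14\,y\cdot H_ny$ for $y\in\RR^2$ and $n\geq1$, where
\[
H_n=H_n(\Omega)\triangleq\begin{pmatrix}\Omega-\Theta_n+b^2\Lambda_1&-k_n\\-k_n&\Lambda_1-\Omega-b^{-\alpha}\Theta_n\end{pmatrix}.
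\]
By rotation invariance, $\partial_hF(\Omega,b,0)$ is the Fourier multiplier with symbol $H_{|n|}$. This is a symmetric form of the matrix found in \cite{DHH}. We have
\begin{equation}\label{det}
\operatorname{tr}H_n=-G_n,\qquad\det H_n=\tfrac14\Delta_n-(\Omega-\overline\Omega_n)^2,\qquad\det H_1=\Omega(\Omega_1-\Omega).
\end{equation}
The kernel of $H_1(0)$ is spanned by $(1,b)$ and corresponds to translations. The kernel of $H_1(\Omega_1)$ is spanned by $(b,1)$.

\subsection{Location of the eigenvalues}

\begin{proposition}\label{spec}
Let $n\geq2$.
\begin{enumerate}
\item $G_n+2k_n>0$ for all $b\in]0,1[$. Equivalently, $(1,1)\cdot H_n(1,1)<0$.
\item $G_n-2k_n$ has a unique zero $b_n$ in $]0,1[$, and has the sign of $b_n-b$. The sequence $(b_n)$ increases to $1$.
\item If $b\leq b_n$ and $\Omega\in[\Omega_n^-,\Omega_n^+]$, then $H_n$ is negative semidefinite and $H_{n'}$ is negative definite for all $n'>n$. In particular, for each $\Omega\in\RR$ at most one of the matrices $H_n$, $n\geq2$, is singular.
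\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{rec} with $n=1$,
\begin{equation}\label{Gn}
b^sG_n=(b^s+b^{-s})\Theta_n-s\tilde k_0-(2-s)\tilde k_2 .
\end{equation}

{\bf(1)} It follows that
\[
b^s(G_n+2k_n)=(b^s+b^{-s})\Theta_n-s(\tilde k_0-\tilde k_2)-2(\tilde k_2-\tilde k_n).
\]
By Lemma \ref{kernel}, the right side is strictly decreasing in $b$. Its limit at $b=1$ is
\[
2\Theta_n-s(\tau_0+\tau_1)-2(\Theta_n-\tau_1)=(2-s)\tau_1-s\tau_0=0 .
\]

{\bf(2)} By \eqref{Gn}, $b^s(G_n-2k_n)$ is strictly decreasing in $b$ and tends to $+\infty$ as $b\to0$. It is negative near $b=1$, because it equals $b^s(G_n+2k_n)-4\tilde k_n$, where the first term tends to $0$ and $\tilde k_n$ is positive and increasing. Next, $G_n-2k_n$ is strictly increasing in $n$. It is positive for large $n$, since $k_n\to0$ and $\lim\Theta_n>\Lambda_1(b)$. Indeed, this limit is $\Lambda_1(1)$ if $\alpha<1$ and $+\infty$ otherwise. Hence $b_n$ increases to $1$.

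{\bf(3)} By \eqref{det}, $\det H_n\geq0$ and $\operatorname{tr}H_n<0$. When $n$ increases, the diagonal entries become more negative and $k_n$ decreases, which proves the first claim. Finally, by (1) and (2), $H_n$ is singular only if $b\leq b_n$ and $\Omega=\Omega_n^\pm$.
\end{proof}

Since $\Delta_n=(G_n-2k_n)(G_n+2k_n)$, this proves the assertions on $b_m$ in Theorem \ref{main}.

We say that $\Omega_0$ is \emph{regular} if $\alpha\geq1$ or $\Omega_0\neq\Omega_\infty^\pm$. In that case
\begin{equation}\label{inverse}
|H_n(\Omega_0)^{-1}|\leq C/\omega_n\quad\text{for large }n .
\end{equation}
For $\alpha<1$ we have $\Omega_\infty^-<0<\Omega_1<\Omega_\infty^+$, and by (3) the intervals $[\Omega_n^-,\Omega_n^+]$ are strictly nested. So $0$, $\Omega_1$ and all the $\Omega_n^\pm$ with $b\leq b_n$ are regular.

\subsection{Uniqueness among Lipschitz patches}
Fix $b_0$ and a regular value $\Omega_0$, and let $L\triangleq\partial_hF(\Omega_0,b_0,0)$, acting on pairs with zero mean. Let $\Pi$ be the $L^2$-orthogonal projection onto $\ker L$. If $\Omega_0=0$, we leave the frequencies $\pm1$ out of $\Pi$.

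\begin{lemma}\label{unique}
Let $(\Omega,b)$ be close to $(\Omega_0,b_0)$, and let $h,\tilde h$ be small in $\Lip$, with zero mean. Assume that
\[
\Pi h=\Pi\tilde h,\qquad(I-\Pi)F(\Omega,b,h)=(I-\Pi)F(\Omega,b,\tilde h)=0 .
\]
If $\Omega_0=0$, assume also that both patches have their center of mass at the origin. Then $h=\tilde h$.
\end{lemma}

\begin{proof}
Let $g=h-\tilde h$, and let $r$ bound all the small quantities. Since $\Pi L=0$,
\[
Lg=-(I-\Pi)\big(F(\Omega,b,h)-F(\Omega,b,\tilde h)-Lg\big).
\]
Proposition \ref{reg}(2) gives $\|Lg\|_{\cH^*}\leq Cr\|g\|_\cH$. If $\Omega_0\neq0$, then $\Pi g=0$ and \eqref{inverse} imply $\|g\|_\cH\leq C\|Lg\|_{\cH^*}$. Hence $g=0$ for small $r$.

If $\Omega_0=0$, the form $y\mapsto y_1-b_0y_2$ does not vanish on $\ker H_1(0)$, and therefore
\[
\|g\|_\cH\leq C\|Lg\|_{\cH^*}+C|\hat g_1(1)-b_0\hat g_2(1)| .
\]
Both patches satisfy $\fint(x_1^{3/2}-x_2^{3/2})e^{-i\eta}=0$. Subtracting these two identities shows that the last term is $O(r)\|g\|_{L^2}$, and we conclude as before.
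\end{proof}

\section{Bifurcation at simple and double eigenvalues}\label{S6}

\subsection{Reduced equation}\label{reduction}
Let $m\geq1$ and let $\Omega_0$ be regular. Suppose that at $(\Omega_0,b_0)$ the matrix $H_m$ is singular, while $H_{jm}$ is invertible for all $j\geq2$. Let $\ba$ span $\ker H_m$, and set $\be\triangleq\ba\cos m\eta$. By \eqref{inverse}, $L$ is an isomorphism between the $L^2$-orthogonal complements of $\be$ in $\cX_m$ and in $\cY_m$.

The analytic implicit function theorem gives a locally unique $\chi(\eps,\Omega,b)\in\cX_m$, orthogonal to $\be$, such that $F(\Omega,b,\eps\be+\chi)\in\RR\be$. It vanishes at $\eps=0$. The pair $\eps\be+\chi$ solves $F=0$ if and only if $\partial_\eps\cW=0$, where
\[
\cW(\eps,\Omega,b)\triangleq W(\Omega,b,\eps\be+\chi).
\]
The rotation of angle $\pi/m$ shows that $\cW$ is even in $\eps$. Thus $\partial_\eps\cW=\eps f(\eps^2,\Omega,b)$ with $f$ analytic. Eliminating the direction $\ba^\perp\cos m\eta$ in the quadratic form $W_2$ gives
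\begin{equation}\label{schur}
f(0,\Omega,b)=\frac{|\ba|^4\det H_m}{2\,\ba^\perp\cdot H_m\ba^\perp}\,.
\end{equation}
At $(\Omega_0,b_0)$ the denominator equals $2|\ba|^2\operatorname{tr}H_m$, which is not zero.

In the rest of this section we take $m\geq2$, $b_0\leq b_m$ and $\Omega_0=\Omega_m^\pm(b_0)$. By Proposition \ref{spec} the reduction applies, and we can write
\begin{equation}\label{Hm}
\ba=(a,-c),\qquad a,c>0,\qquad H_m(\Omega_0)=-k_m\begin{pmatrix}c/a&1\\1&a/c\end{pmatrix}.
\end{equation}

\subsection{The quartic coefficient}

\begin{proposition}\label{quartic}
The coefficient $A$ of $\eps^4$ in $\cW(\eps,\Omega_0,b_0)$ is strictly positive.
\end{proposition}

\begin{proof}
We write $b$ for $b_0$. Since $L\be=0$, for $y\in\cX_m$ orthogonal to $\be$ the coefficient of $\eps^4$ in $W(\eps\be+\eps^2y)$ is
\[
A(y)\triangleq W_4(\be)+W_3'(\be)y+W_2(y).
\]
We have $\chi=\eps^2\chi_2+O(\eps^3)$, where $\chi_2$ is the critical point of $A(\cdot)$, and $A=A(\chi_2)$. By Proposition \ref{spec}(3), $W_2\leq0$ on $\cX_m$. Hence $A\geq A(y)$ for every such $y$.

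Put $\hat c=c/b^2$ and choose $y=\frac14(a^2,b^2\hat c^2)\cos2m\eta$. The corresponding curves are
\[
x_1=1+\ell(\eps a),\qquad x_2=b^2\big(1+\ell(-\eps\hat c)\big),\qquad \ell(t)\triangleq t\cos m\eta+\tfrac14t^2\cos2m\eta .
\]
For $m=1$, the function $1+\ell(t)$ would describe a translated circle up to second order, which motivates this choice. We split $A(y)$ into four contributions, and set $Z\triangleq T_{2m}-T_m>0$.

\medskip
\noindent\emph{Step 1: the diagonal part of $W_2(y)$.} By \eqref{Hm}, the diagonal entries of $H_{2m}$ are $-Z-k_mc/a$ and $-b^{-\alpha}Z-k_ma/c$. They contribute
\begin{equation}\label{c1}
-\frac Z{64}\big(a^4+b^{4-\alpha}\hat c^4\big)-\frac{b^2k_m}{64}\,a\hat c\,(a^2+\hat c^2).
\end{equation}
The off-diagonal part comes from $\cM$ and is counted in Step 4.

\medskip
\noindent\emph{Step 2: the terms of degree $3$ and $4$ in $\cS$.} Let $\mathcal T$ be the multiplier with symbol $T_{|n|}$. Then $\fint\int d^2p\,d\mu=\frac14\fint f^2\mathcal Tf$. By \eqref{self} and \eqref{Phi}, the cubic part of $\cS(1+f)$ is therefore $s\fint\big(\frac14f^2\mathcal Tf-\frac16T_1f^3\big)$. At $f=\ell(t)$ its coefficient of $t^4$ is
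\[
P\triangleq\frac s{64}\big(T_{2m}+2T_m-2T_1\big).
\]
Let $Q$ be the quartic part at $f=\cos m\eta$, and let $S=\sin(m\sigma/2)$. Then $\fint d^2p^2=\frac18S^2(1-S^2)$ and $\fint d^4=\frac38S^4$, so that
\[
Q=\frac{s(s+1)}{64}T_1-\int\Big(\frac{s(s+1)}{16}S^2(1-S^2)+\frac{s(s+2)}{32}S^4-\frac{sS^4}{16\rho^2}\Big)d\mu .
\]
We have $\int S^2(1-S^2)\,d\mu=\frac18T_{2m}$ and $\int S^4d\mu=\frac18(3T_m-Z)$. For the last term we use
\[
(\rho^{-2s})''=2s(2s+1)\rho^{-2s-2}-s^2\rho^{-2s},\qquad(S^4)''=\tfrac12m^2(\cos m\sigma-\cos2m\sigma).
\]
Two integrations by parts give
\[
2s(2s+1)\int\frac{S^4}{\rho^2}\,d\mu=\frac{m^2}2Z+\frac{s^2}8(3T_m-Z).
\]
Hence
\[
128Q=2s(s+1)T_1-2s(s+2)T_m-\frac{s^2}2(T_m+Z)+\frac{4m^2Z+s^2(3T_m-Z)}{2(2s+1)}\,.
\]
The contribution of this step to $A(y)$ is $(P+Q)(a^4+b^{4-\alpha}\hat c^4)$. Adding the first term of \eqref{c1}, we obtain $\frac R{128}(a^4+b^{4-\alpha}\hat c^4)$, where $R\triangleq128(P+Q)-2Z$ equals
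\[
R=2s(1-s)\Theta_m+\frac{s^2(1-s)T_m+\big(2m^2-2-s(1-s)(2-s)\big)Z}{2s+1}\,.
\]
This is strictly positive for $m\geq2$. (For $m=1$ it vanishes by \eqref{rectau}, in agreement with the translation invariance.)

\medskip
\noindent\emph{Step 3: the terms of degree $3$ and $4$ in $-\fint(u(x_1)+v(x_2))$.} The coefficients of $t^4$ in $\fint\ell^3$ and $\fint\ell^4$ are $\frac3{16}$ and $\frac38$. So these terms contribute
\[
-\frac{a^4}{64}(xu'')''(1)-\frac{b^6\hat c^4}{64}(xv'')''(b^2),
\]
which is positive by \eqref{uv}.

\medskip
\noindent\emph{Step 4: the term $-\cM$.} Write \eqref{series} as
\[
k_n(x,b^2x')=\sum_\nu\gamma_{n,\nu}\,x^{-\nu-s}(x')^\nu,\qquad \nu=\tfrac n2,\ \tfrac n2+1,\dots,
\]
where $\gamma_{n,\nu}>0$ and $\sum_\nu\gamma_{n,\nu}=k_n$. For any real $r$,
\[
\int_0^{\ell(t)}(1+x)^rdx=\frac{rt^2}4+\Big(t+\frac{r^2t^3}8\Big)\cos m\eta+\frac{(1+r)t^2}4\cos2m\eta+\dots,
\]
where we omit $O(t^4)$ in these three harmonics and $O(t^3)$ in the higher ones. We use this with $(r,t)=(-\nu-s,\eps a)$ on the outer curve and $(r,t)=(\nu,-\eps\hat c)$ on the inner one. By Parseval's identity, the coefficient of $\eps^4$ in $-b^{-2}\cM$ is
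\begin{multline*}
\frac{a^2\hat c^2}{16}\sum_\nu\gamma_{0,\nu}\,\nu(\nu+s)+\frac{a\hat c}{16}\sum_\nu\gamma_{m,\nu}\big((\nu+s)^2a^2+\nu^2\hat c^2\big)\\
+\frac{a^2\hat c^2}{32}\sum_\nu\gamma_{2m,\nu}(\nu+s-1)(\nu+1).
\end{multline*}
In the last two sums $\nu\geq1$. So all three terms are nonnegative, and the middle one is at least $\frac1{16}k_ma\hat c(a^2+\hat c^2)$. It therefore absorbs the second term of \eqref{c1}.

Altogether, $A\geq\frac R{128}(a^4+b^{4-\alpha}\hat c^4)>0$.
\end{proof}

\subsection{Proof of parts (2) and (4) of Theorem \ref{main}}
We have $\operatorname{tr}H_m<0$ and $\partial_{\eps^2}f=4A>0$ at $(0,\Omega_0,b_0)$. By \eqref{det} and \eqref{schur}, the equation $f=0$ is equivalent near this point to
\begin{equation}\label{normal}
\big(\Omega-\overline\Omega_m(b)\big)^2+\eps^2N(\eps^2,\Omega,b)=\tfrac14\Delta_m(b),
\end{equation}
where $N$ is analytic and strictly positive.

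This equation describes all the nearby V-states. Indeed, let $(\Omega,h)\in\cV_b$ be close to $(\Omega_0,0)$, with $b$ close to $b_0$. If $\Omega_0=\Omega_1(b_0)$, assume in addition that the patch has a non trivial rotational symmetry, so that $h$ has no first harmonic. By Proposition \ref{spec}(3), after a rotation we have $\Pi h=\eps\be$. The patch given by $\tilde h=\eps\be+\chi(\eps,\Omega,b)$ is $m$-fold symmetric, hence centered at the origin. Lemma \ref{unique} gives $h=\tilde h$. So either $h=0$, or $\eps\neq0$ and \eqref{normal} holds.

If $b=b_0<b_m$, the implicit function theorem solves \eqref{normal} in the form
\[
\Omega=\Omega_m^\pm\mp\frac{N(0,\Omega_m^\pm,b)}{\sqrt{\Delta_m}}\,\eps^2+O(\eps^4).
\]
For $\eps\ne0$ the $m$-th harmonic of $h$ does not vanish, so the symmetry has order exactly $m$. This proves (2).

Now let $b_0=b_m$, so that $\Omega_0=\overline\Omega_m<\Omega_1$. If $b\geq b_m$, then $\Delta_m\leq0$ and \eqref{normal} has no solution with $\eps\neq0$. If $b<b_m$, the right side of \eqref{normal} is small and positive. The left side has a non degenerate minimum, equal to $0$, at $(\eps,\Omega)=(0,\overline\Omega_m(b))$. By the Morse lemma with parameter $b$, the solutions form a closed analytic curve, which meets $\{\eps=0\}$ exactly at $\Omega_m^\pm$. Since $\eps^2N$ is strictly increasing in $\eps^2$, there is exactly one value $\eps^2>0$ for each $\Omega\in]\Omega_m^-,\Omega_m^+[$, and none otherwise. The solutions $\pm\eps$ differ by a rotation. This proves (4).\qed

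\section{One-fold V-states}\label{S7}

We fix $b\in]0,1[$ and take $\Omega_0=\Omega_1$.

\subsection{The non resonant case}
Suppose that $H_n(\Omega_1)$ is invertible for all $n\geq2$. Section \ref{reduction} applies with $m=1$. By \eqref{det} and \eqref{schur}, $f(0,\cdot,b)$ has a simple zero at $\Omega_1$. The implicit function theorem gives an analytic curve of V-states. They are centered at the origin because $\Omega\neq0$, and their first harmonic does not vanish. This proves part (3) in this case.

\subsection{The resonant case}
Suppose now that $H_m(\Omega_1)$ is singular for some $m\geq2$, which is unique by Proposition \ref{spec}. Since $\overline\Omega_m<\Omega_1$, we have $b<b_m$ and $\Omega_1=\Omega_m^+$. In the notation \eqref{Hm},
\[
k_m\Big(\frac ac-\frac ca\Big)=2(\Omega_1-\overline\Omega_m)>0,
\]
so $a>c$. The first entry of $H_m$ is $\Lambda_1-\Theta_m$, and it is negative. Hence $\Theta_m>sC_\alpha$. On the other hand, Jensen's inequality gives $\tau_0=\frac\kappa2\int\rho^{2-\alpha}d\sigma<C_\alpha$, so that $\Theta_2=\frac s{2-s}\tau_0<sC_\alpha$. Therefore $m\geq3$.

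We replace the first harmonics of $h$ by translations. Let $h\in\cX_1$ contain only frequencies $n\geq2$, and for small real $t,\xi$ put
\[
\delta_1=t+\frac{b^2\xi}{1-b^2},\qquad\delta_2=t+\frac\xi{1-b^2},\qquad\Omega=\Omega_1+\lambda .
\]
Let $\widetilde W(\lambda,t,\xi,h)$ be the functional \eqref{W} for the domain $(\delta_1+D_1)\setminus(\delta_2+\overline{D_2})$, and let $\widetilde F_j$ be the corresponding boundary functions. The terms $\cS$ are unchanged. The other terms now also depend holomorphically on $\delta_j$, $\delta_j\cos\eta$ and $\delta_j\sin\eta$. So the analyticity in Proposition \ref{reg}(1) still holds.

Critical points of $\widetilde W$ in $(t,\xi,h)$ are V-states. Indeed, criticality in $h$ means that $\widetilde F_j=c_j\cos\eta$, and then
\[
0=\pi\,\partial_{\delta_j}\widetilde W=\int_0^{2\pi}\widetilde F_j\,\big(\sqrt{x_j}\sin\eta\big)'d\eta=c_j\int_0^{2\pi}\sqrt{x_j}\,\sin^2\eta\,d\eta .
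\]

At $h=0$, the angular momentum contributes $\Omega(\delta_1^2-b^2\delta_2^2)$ to the quadratic part of $\widetilde W$. The interaction contributes $-\frac{\xi^2}{2\pi}\int_{b\DD}\Delta\psi_\DD=b^2\Lambda_1\xi^2$. The terms bilinear in $(\delta_j,h)$ vanish, since they only involve the first harmonic of $h$. So the quadratic part is
\[
\Omega(1-b^2)t^2-\lambda M\xi^2+W_2(h),\qquad M\triangleq\frac{b^2}{1-b^2}\,.
\]
At $\lambda=0$ its kernel is spanned by the $\xi$ direction and by $\be$. Write $h=\eps\be+\chi$, and eliminate $(t,\chi)$ as in Section \ref{reduction}. We get an analytic function $\widetilde\cW(\xi,\eps,\lambda)$ whose critical points in $(\xi,\eps)$ give V-states. For $\xi=0$, the $m$-fold solution of Section \ref{reduction}, with $t=0$, solves the eliminated equations. By uniqueness and symmetry,
\begin{equation}\label{axis}
\widetilde\cW(0,\eps,\lambda)=\cW(\eps,\Omega_1+\lambda,b),\qquad\partial_\xi\widetilde\cW(0,\eps,\lambda)=0 .
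\end{equation}

\begin{proposition}\label{cross}
In $\widetilde\cW(\xi,\eps,0)$, the coefficient of $\xi^2\eps$ vanishes and the coefficient $B$ of $\xi^2\eps^2$ is strictly positive.
\end{proposition}

\begin{proof}
\emph{Step 1: expansion of $\widetilde W$.} The variable $t$ enters $\widetilde W$ only through $\Omega(1-b^2)t^2$ and through $t$ times the first moment of $D_1\setminus D_2$. This moment does not depend on $\xi$ and vanishes for $h=\eps\be$. So $t$ does not affect the terms of degree at most four in $\widetilde\cW$, and we set $t=\lambda=0$.

The terms of $\widetilde W$ of order $\xi^2$ and linear in $h$ involve only the harmonic $\cos2\eta$. Since $m\geq3$, there is no term $\xi^2\eps$. The part of $\widetilde W$ which is quadratic in $h$ and depends on $\xi$ is contained in
\begin{equation}\label{Qxi}
\frac12\fint\big(\varphi_1h_1^2+\varphi_2h_2^2\big)-\fint\!\int_0^{2\pi}K\big(e^{i\eta}-be^{i\eta'}-\xi\big)h_1(\eta)h_2(\eta')\,d\eta',
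\end{equation}
where
\begin{align*}
\varphi_1&=\partial_x\Big[\Omega_1|\sqrt xe^{i\eta}+\delta_1|^2-u'\big(|\sqrt xe^{i\eta}-\xi|^2\big)\Big]_{x=1},\\
\varphi_2&=-\partial_x\Big[\Omega_1|\sqrt xe^{i\eta}+\delta_2|^2+v'\big(|\sqrt xe^{i\eta}+\xi|^2\big)\Big]_{x=b^2}.
\end{align*}
At order $\xi$, both functions are multiples of $\cos\eta$. At order $\xi^2$, they equal $-(xu'')''(1)$ and $-(xv'')''(b^2)$, respectively, up to multiples of $\cos2\eta$. The coefficient of $\xi^2$ in the kernel is $\frac14\Delta K+\frac14(\partial_1^2-\partial_2^2)K$. The second part has frequency $\pm2$ under simultaneous rotations of $\eta$ and $\eta'$, so it vanishes against $\cos m\eta\cos m\eta'$. Hence the coefficient of $\xi^2$ in \eqref{Qxi} at $h=\be$ is
\[
B_0=-\frac{a^2}4(xu'')''(1)-\frac{c^2}4(xv'')''(b^2)+\frac{ac}8\int(\Delta K)(1-be^{i\sigma})\cos m\sigma\,d\sigma .
\]
We have $\Delta K=\alpha^2\kappa|z|^{-\alpha-2}$, and its Fourier coefficients are positive by the expansion \eqref{series} with $s+1$ in place of $s$. Together with \eqref{uv}, this gives $B_0>0$.

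At order $\xi$, the expression \eqref{Qxi} couples $\eps\be$ only to the harmonics $y_\pm\cos(m\pm1)\eta$, where $y_\pm\in\RR^2$. Write this coupling as $\frac12\xi\eps(f_+\cdot y_++f_-\cdot y_-)$. The functions $\varphi_j$ contribute the same vector to $f_+$ and to $f_-$. For the kernel we use the identity
\[
\partial_1\big(g(r)\cos m\eta\big)=\frac12\sum_\pm\Big(g'\mp\frac mrg\Big)\cos(m\pm1)\eta .
\]
We apply it in the outer variable to $g(r)=k_m(r^2,b^2)$, and in the inner variable to $g(r)=k_m(1,r^2)$. The kernel is then seen to contribute to $f_\pm$ the vector
\[
\Big(\frac c2\big(-\partial_rk_m(r^2,b^2)|_{r=1}\pm mk_m\big),\ -\frac a2\big(\partial_rk_m(1,r^2)|_{r=b}\mp\tfrac mbk_m\big)\Big).
\]
Therefore
\begin{equation}\label{fpm}
f_+-f_-=mk_m\,(c,\,a/b).
\end{equation}
In $\chi$, the terms of order $\xi^2$ and $\eps^2$ have the distinct frequencies $2$ and $2m$, so together they produce no term $\xi^2\eps^2$. Eliminating $y_\pm$, we arrive at
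\[
B=B_0-\tfrac14f_+\cdot H_{m+1}^{-1}f_+-\tfrac14f_-\cdot H_{m-1}^{-1}f_- .
\]

\medskip
\noindent\emph{Step 2: comparison of the frequencies $m\pm1$.} Let $\tilde\ba\triangleq(a,-bc)$. By \eqref{fpm}, $f_+\cdot\tilde\ba=f_-\cdot\tilde\ba$, and we call this number $\phi$. Put
\[
N_+\triangleq-\tilde\ba\cdot H_{m+1}\tilde\ba,\qquad N_-\triangleq\tilde\ba\cdot H_{m-1}\tilde\ba .
\]
Then $N_+>0$, because $H_{m+1}$ is negative definite. By \eqref{Hm},
\[
N_--N_+=(\tau_{m-1}-\tau_m)(a^2+b^{2-\alpha}c^2)+2abc\big(k_{m-1}+k_{m+1}-(b+b^{-1})k_m\big).
\]
By \eqref{rec}, the last bracket equals $\frac{1-s}m(k_{m-1}-k_{m+1})>0$. Hence $N_->N_+>0$.

The Cauchy--Schwarz inequality gives $-f_+\cdot H_{m+1}^{-1}f_+\geq\phi^2/N_+$. The form $H_{m-1}$ is positive on $\tilde\ba$ and, by Proposition \ref{spec}(1), negative on $(1,1)$. So it is negative on a vector $\tilde\ba'$ which is $H_{m-1}$-orthogonal to $\tilde\ba$, and
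\[
f_-\cdot H_{m-1}^{-1}f_-=\frac{\phi^2}{N_-}+\frac{(f_-\cdot\tilde\ba')^2}{\tilde\ba'\cdot H_{m-1}\tilde\ba'}\leq\frac{\phi^2}{N_-}\,.
\]
Consequently $B\geq B_0+\frac14\phi^2(N_+^{-1}-N_-^{-1})>0$.
\end{proof}

We can now solve the reduced system. By \eqref{axis}, the function $\xi^{-1}\partial_\xi\widetilde\cW$ is analytic. At $\xi=0$ it equals
\[
-2M\lambda+2B\eps^2+O\big(\lambda^2+|\lambda\eps|+|\eps|^3\big).
\]
Its zeros therefore form an analytic graph $\lambda=\lambda(\xi,\eps)$, with $\lambda(0,\eps)=B\eps^2/M+O(\eps^3)$. It remains to solve
\[
Y(\xi,\eps)\triangleq(\partial_\eps\widetilde\cW)\big(\xi,\eps,\lambda(\xi,\eps)\big)=0 .
\]
By \eqref{axis}, $\partial_\eps\widetilde\cW(0,\eps,\lambda)=\frac12(a^2-c^2)\lambda\eps+4A\eps^3+O(\lambda^2|\eps|+|\lambda||\eps|^3+|\eps|^5)$. Hence
\[
Y(0,\eps)=\Big(4A+\frac{(a^2-c^2)B}{2M}\Big)\eps^3+O(\eps^4).
\]
The coefficient is positive by Propositions \ref{quartic} and \ref{cross}. By the intermediate value theorem, $Y(\xi,\cdot)$ has a zero for every small $\xi>0$, and this zero tends to $0$ with $\xi$. So the origin lies in the closure of the semianalytic set $\{Y=0,\ \xi>0\}$. The curve selection lemma \cite{Loj} states that there is then an analytic arc which starts at the origin and otherwise lies in this set.

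Along this arc we obtain V-states with analytic boundaries and the prescribed areas. They converge to $\mathbb A_b$ in $C^1$, and they are centered at the origin because $\Omega\neq0$. Finally, the centers of mass of $D_1$ and $D_2$ are analytic functions of $(\xi,\eps,\lambda)$ which vanish for $\xi=0$. They are $O(\|h\|_\cX^2)$, because $h$ has no first harmonic. Hence they are $o(\xi)$, and the centers of mass of $\delta_1+D_1$ and $\delta_2+D_2$ differ by $\xi(1+o(1))\neq0$. This excludes any rotational symmetry and completes the proof of part (3).\qed

\subsection{Proof of part (1) of Theorem \ref{main}}
By parts (2) and (3), $\Omega_1$ and the $\Omega_m^\pm$ with $b<b_m$ are bifurcation values. The set of bifurcation values is closed, so it also contains $\Omega_\infty^\pm$ when $\alpha<1$.

Any other value $\Omega_0$ is regular. If $H_n(\Omega_0)$ is invertible for all $n\geq2$, then $\Pi=0$, and Lemma \ref{unique} with $\tilde h=0$ shows that the annulus is locally the only solution. Otherwise, by Proposition \ref{spec}, $b=b_m$ and $\Omega_0=\overline\Omega_m$ for some $m\geq2$, and part (4) gives the same conclusion.

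To complete the justification of Remark (1), note that at a non resonant $\Omega_1$ a patch with a rotational symmetry has $\Pi h=0$. It is therefore the annulus, by Lemma \ref{unique}.\qed

\end{document}
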